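\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,top=2.3cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HD}{{\mathcal D}}

\begin{document}

\title[Hardy--Sobolev--Maz'ya inequalities on fractal domains]
{Fractional Hardy--Sobolev--Maz'ya inequalities\\ for self-similar John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hardy inequality for $(-\Delta)^s$, $0<s\le1$, taken with its optimal constant, admits a Sobolev remainder in the unbounded von Koch domain. The same holds in all self-similar quasidisks, in complements of self-similar Cantor sets, and in products of these with Euclidean spaces. The proof does not use the value of the optimal constant. It rests on a boundary Harnack inequality that is uniform up to this constant and is valid in every unbounded quasidisk.
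\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the \emph{Hardy--Sobolev--Maz'ya inequality}
\begin{equation}\label{e.main}
\int_{\R^n}\lvert(-\Delta)^{s/2}u\rvert^2\,dx-\HD\int_\Omega \lvert u\rvert^2\delta_{\partial\Omega}^{-2s}\,dx
\ge\sigma\biggl(\int_\Omega\lvert u\rvert^q\delta_{\partial\Omega}^{-bq}\,dx\biggr)^{2/q},\qquad u\in C_0^\infty(\Omega),
\end{equation}
for a class of John domains $\Omega\subset\R^n$ with fractal boundary. Here $\delta_{\partial\Omega}$ is the distance to the boundary, $\sigma>0$ does not depend on $u$, and
\begin{equation}\label{e.param}
0<s\le1,\qquad 2<q<\infty,\qquad q(n-2s)\le 2n,\qquad b=n(1/q-1/2)+s.
\end{equation}
The constant $\HD$ is the \emph{optimal} Hardy constant of $\Omega$, that is, the largest number for which the left-hand side is always non-negative.

The domains have the form $\Omega=D\times\R^{n-d}$ with $n\ge d\ge2$. The factor $D\subset\R^d$ is either a self-similar unbounded quasidisk or, provided $\HD>0$, the complement of a self-similar Cantor set; see Theorem~\ref{t.main}. The model case is either side of the unbounded von Koch curve. There \eqref{e.main} holds for all parameters in \eqref{e.param}, and in particular the Hardy constant is not attained.

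For $s=1$ and half spaces, inequality \eqref{e.main} is due to Maz'ya \cite{Mazya}, who also treated complements of subspaces. It was extended to convex and mean convex domains in \cite{FMazT,FL}. Fractional versions, based on the sharp constant of \cite{BD}, were obtained in \cite{Sloane,DF,FMosT}. Dyda, Lehrb\"ack and V\"ah\"akangas \cite{DLV} then covered half spaces for all $0<s<1$, answering a question of Musina and Nazarov \cite{MN}. They also proved Hardy--Sobolev inequalities on unbounded John domains, with the von Koch domain as a basic example of this class, but they subtract the optimal Hardy term only in half spaces. For recent results on flat singular sets and mean distances we refer to \cite{BKS}.

In these results the subtracted Hardy term comes from an explicit ground state, or from a one-dimensional inequality. Neither is available for a fractal domain, where the value of $\HD$ is itself unknown; see \cite{Davies,Barbatis,Robinson}. To our knowledge, \eqref{e.main} was not known for any domain with a fractal boundary, even for $s=1$. Nor is it a general property of John domains. A plane sector with opening close to $2\pi$ has $\HD<1/4$ for $s=1$ by \cite{Davies}. Its ground state depends only on the angle, and logarithmic cut-offs of this function violate \eqref{e.main}.

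The proof studies the operators $(-\Delta)^s-\lambda\delta_{\partial D}^{-2s}$ with $\lambda<\HD$, through estimates that do not deteriorate as $\lambda\to\HD$. In Section~\ref{s.potential} we combine the ground state representation \cite{FS} with a chaining argument, which gives a discrete potential estimate. In Section~\ref{s.bhp} we prove a boundary Harnack inequality with a constant independent of $\lambda$; self-similarity is not needed there. For $s=1$ and a fixed $\lambda<\HD$, such inequalities go back to Ancona \cite{Ancona87}. Uniformity up to the bottom of the spectrum was proved for random walks on hyperbolic groups by Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{Gouezel}. They use the group action, whereas we use conformal mapping and a choice of cut-off function adapted to the solution. In Section~\ref{s.main}, self-similarity yields a packing inequality for positive solutions, from which \eqref{e.main} follows. The idea of that step, to play supermultiplicativity against square summability, is taken from \cite[Lemma~2.5]{Gouezel}.

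\subsection*{Notation}
All functions are real valued. For a domain $D\subsetneq\R^d$ we write $\Gamma=\partial D$ and $\delta=\dist(\cdot,\Gamma)$. A \emph{boundary ball} is an open ball $B$ centered on $\Gamma$. Its radius is $r(B)$, and $KB$ is the concentric ball of radius $Kr(B)$. For $x\in D$ we put $W_x=B(x,\delta(x)/2)$. The energy form is
\[
\E(u,v)=\frac{c_{d,s}}2\iint_{\R^d\times\R^d}\frac{(u(x)-u(y))(v(x)-v(y))}{\lvert x-y\rvert^{d+2s}}\,dy\,dx
\]
for $s<1$, and $\E(u,v)=\int\nabla u\cdot\nabla v$ for $s=1$. It is normalized so that $\E(u):=\E(u,u)=\lVert(-\Delta)^{s/2}u\rVert_2^2$. By $[u]_F^2$ we mean the integral defining $\E(u)$ restricted to $F\times F$, or to $F$ if $s=1$. The same notation is used in $\R^n$.

The constants $C$ and $c$, and those implicit in $\simeq$, may depend on $n,s,q$ and $D$. They never depend on $\lambda$.

\section{A potential estimate on uniform domains}\label{s.potential}

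The goal of this section is Theorem~\ref{t.potential}. We first describe the domains and collect the interior estimates that are used throughout. A domain $D$ is \emph{uniform} if any $x,y\in D$ can be joined by an arc length parametrized curve $\gamma\colon[0,\ell]\to D$ with $\ell\le C\lvert x-y\rvert$ and $\min\{t,\ell-t\}\le C\delta(\gamma(t))$. Uniform domains are John domains.

\begin{defn}\label{d.types}
A domain $D\subsetneq\R^d$, $d\ge2$, is of \emph{type} (Q) if $d=2$ and $D$ is the image of the upper half plane $\R^2_+$ under a quasiconformal map of $\R^2$.

It is of \emph{type} (C) if it is uniform, $D=\R^d\setminus\Gamma$, and $\Gamma$ is uniformly disconnected. The last condition means that for all $\xi\in\Gamma$ and $r>0$ there is a set $F$ with
\[
\Gamma\cap B(\xi,r)\subset F\subset\Gamma\cap B(\xi,Cr)\qquad\text{and}\qquad\dist(F,\Gamma\setminus F)\ge r.
\]
\end{defn}

We recall some classical facts; see \cite{Ahlfors,GH,Pommerenke}. A domain is of type (Q) exactly when $\Gamma$ is a Jordan curve through infinity satisfying the \emph{three-point condition}: the subarc between $\xi$ and $\xi'$ has diameter at most $C\lvert\xi-\xi'\rvert$. Such a domain is uniform. A conformal map $f\colon\R^2_+\to D$ fixing infinity extends to a quasisymmetric map of $\R^2$, and by Koebe's theorems
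\begin{equation}\label{e.koebe}
\delta(f(z))\simeq\lvert f'(z)\rvert\operatorname{Im}z,\qquad \lvert f''(z)/f'(z)\rvert\le C/\operatorname{Im}z.
\end{equation}

From now on $D$ is of type (Q) or (C), $0<s\le1$, and we assume that
\[
\HD:=\inf\biggl\{\E(u):u\in C_0^\infty(D),\ \int_Du^2\delta^{-2s}\,dx=1\biggr\}>0.
\]
For type (Q) this is automatic. If $s<1$, it follows from $\lvert B(x,2\delta(x))\setminus D\rvert\ge c\delta(x)^2$, and if $s=1$, then $\HD\ge1/16$ by \cite{Ancona86}. For type (C) and $s<1$ it holds, for instance, when the Assouad dimension of $\Gamma$ is less than $d-2s$; see \cite[Theorem~3.1]{DLV}.

We fix $\lambda\in[\HD/2,\HD)$ and set
\[
L=(-\Delta)^s-\lambda\delta^{-2s},\qquad \E_\lambda(u,v)=\E(u,v)-\lambda\int_Duv\,\delta^{-2s}\,dx.
\]
For an open set $U\subset D$, let $X(U)$ be the completion of $C_0^\infty(U)$ in the norm $\E^{1/2}$. Its elements belong to $L^2(D,\delta^{-2s}dx)$ and are extended by zero. The form $\E_\lambda$ is coercive on $X(U)$. Equations and inequalities in $U$ are understood weakly, with test functions in $X(U)$.

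If $u\in X(U)$ and $0\le w\in X(D)$, then $(u-w)_+\in X(U)$ and
\begin{equation}\label{e.comparison}
\E_\lambda((u-w)_+)\le\E_\lambda(u-w,(u-w)_+).
\end{equation}
Hence $Lu\le Lw$ in $U$ implies $u\le w$. This comparison principle also holds with $\lambda=0$. By the Hardy inequality, multiplication by a bounded locally Lipschitz function $\chi$ on $D$ with $\lvert\nabla\chi\rvert\le C/\delta$ is a bounded operator on $X(D)$.

When $B(y,\delta(y))\subset U$, let $g_y^U\in X(U)$ be the solution of
\[
Lg_y^U=\phi_y:=\delta(y)^{-d/2-s}\mathbf 1_{W_y}\quad\text{in }U,\qquad\text{and put}\qquad
G_U(x,y)=\int\phi_x\,g_y^U=\E_\lambda(g_x^U,g_y^U).
\]
The kernel $G_U$ is non-negative, symmetric and increasing in $U$. Comparison with the solution of $(-\Delta)^su=\phi_y$ in $B(y,\delta(y))$ gives $g_y^U\ge c\delta(y)^{s-d/2}$ on $W_y$. Thus $G_U(y,y)\ge c$, and $(-\Delta)^sg_y^U\le A\delta^{-2s}g_y^U$ in $U$ for a constant $A\ge\HD$, which we fix.

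We call $w$ \emph{admissible in $U$} if $0\le w\in X(D)$ and
\[
\tfrac12\HD\,\delta^{-2s}w\le(-\Delta)^sw\le A\delta^{-2s}w\quad\text{in }U.
\]
The functions $g^U_y$, the non-negative solutions $w\in X(D)$ of $Lw=0$ in $U$, and sums of these are admissible in $U$. It is convenient to use the scale invariant quantity
\[
w^*(x)=\delta(x)^{d/2-s}w(x).
\]

\begin{lem}\label{l.interior}
Let $x\in D$ and let $w$ be admissible in $B(x,\delta(x))$. Then $w$ is continuous there, and
\begin{equation}\label{e.interior}
\sup_{W_x}w\le C\inf_{W_x}w,\qquad [w]_{W_x}\le Cw^*(x).
\end{equation}
If $s<1$, then also
\begin{equation}\label{e.tail}
\int_{\R^d}\frac{w(y)}{(\delta(x)+\lvert x-y\rvert)^{d+2s}}\,dy\le C\delta(x)^{-2s}w(x).
\end{equation}
\end{lem}

\begin{proof}
We may assume $\delta(x)=1$. Then $(-\Delta)^sw=aw$ in $B(x,9/10)$ with $0\le a\le C$. Globally non-negative weak solutions of such an equation are continuous and satisfy Harnack's inequality in $B(x,3/4)$. For this see \cite[Theorems~8.20 and~8.22]{GT} if $s=1$, and \cite{TX} or \cite[Proposition~2.6]{JLX} if $s<1$.

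Let $s<1$ and fix a non-zero bump function $\varphi\ge0$ supported in $B(x,1/4)$. We have $\int w(-\Delta)^s\varphi\ge0$, while $(-\Delta)^s\varphi$ is bounded and is at most $-c\lvert x-y\rvert^{-d-2s}$ at points $y\notin W_x$. This gives \eqref{e.tail}.

Finally, choose a cut-off function $\varphi$ equal to one on $W_x$ and supported in $B(x,5/8)$. Then
\[
\E(\varphi w)=\E(w,\varphi^2w)+\frac{c_{d,s}}2\iint\frac{w(y)w(z)(\varphi(y)-\varphi(z))^2}{\lvert y-z\rvert^{d+2s}}\,dy\,dz\le Cw(x)^2 .
\]
For $s=1$ the double integral is replaced by $\int w^2\lvert\nabla\varphi\rvert^2$.
\end{proof}

Since $D$ is uniform and unbounded, in each boundary ball $B$ we can fix a point $x_B$ with $B(x_B,cr(B))\subset D\cap B$. We write
\[
w[B]=w^*(x_B).
\]
Chaining \eqref{e.interior} along uniform curves gives a constant $K_0$ with the following property. If $w$ is admissible in $D\cap K_0B$, then
\begin{equation}\label{e.harnack}
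w^*(x)\le C(\kappa)w^*(y)\qquad\text{for }x,y\in D\cap B\text{ with }\delta(x),\delta(y)\ge\kappa r(B).
\end{equation}
Note also that $G_U(x,y)\simeq(g_y^U)^*(x)$.

Let $n\ge d$ and $\Omega=D\times\R^{n-d}$. We write $x=(x',x'')$ and regard functions on $\R^d$ as functions of $x'$. The optimal Hardy constant of $\Omega$ is again $\HD$. Indeed, one inequality follows by taking Fourier transforms, and the other by testing with $u(x')\varphi(x''/t)$ as $t\to\infty$.

Let $\mathcal W$ be the family of cubes $Q=Q'\times Q''$, where $Q'$ is a Whitney cube of $D$ and $Q''\subset\R^{n-d}$ is a dyadic cube with the same side length $\ell(Q)$. Put $Q^*=\frac98Q$. For a function $\omega$ on $D$, let $\omega_Q=\ell(Q)^{n/2-s}\omega(x_{Q'})$, where $x_{Q'}$ is the center of $Q'$.

\begin{thm}\label{t.potential}
Let $\omega=g_y^D$ for some $y\in D$, and let $q,b$ be as in \eqref{e.param}, the value $q=2$ being also allowed. For each $u\in C_0^\infty(\Omega)$ there are numbers $J_R\ge0$, $R\in\mathcal W$, which vanish unless $R^*$ meets $\supp u$, such that $\sum_RJ_R^2\le C\E_\lambda(u)$ and
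\begin{equation}\label{e.potential}
\ell(Q)^{-b}\lVert u\rVert_{L^q(Q)}\le C\sum_{R\in\mathcal W,\ Q\subset C_1R}\frac{\omega_Q}{\omega_R}J_R\qquad\text{for all }Q\in\mathcal W.
\end{equation}
The constants $C$ and $C_1$ do not depend on $y$.
\end{thm}

\begin{proof}
The function $\omega$ is positive in $D$ and comparable to $\omega(x_{R'})$ on each $R^*$. Put $v=u/\omega$ and $\psi=u^2/\omega$. For $s<1$ we integrate the identity
\[
(u(x)-u(z))^2=\omega(x)\omega(z)(v(x)-v(z))^2+(\omega(x)-\omega(z))(\psi(x)-\psi(z))
\]
against the kernel of $\E$ in $\R^n$. The last term is absolutely integrable, since $\psi\in H^s(\R^n)$ has compact support. By Fubini's theorem it contributes the $d$-dimensional energy $\E(\omega,\int\psi\,dx'')$, which is at least $\lambda\int u^2\delta^{-2s}$. Hence
\[
\E_\lambda(u)\ge\frac{c_{n,s}}2\iint_{\Omega\times\Omega}\omega(x)\omega(z)\frac{(v(x)-v(z))^2}{\lvert x-z\rvert^{n+2s}}\,dz\,dx .
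\]
For $s=1$ we similarly get $\E_\lambda(u)\ge\int\omega^2\lvert\nabla v\rvert^2$. The cubes $R^*$ have bounded overlap, so the numbers $J_R=\omega(x_{R'})[v]_{R^*}$ satisfy $\sum J_R^2\le C\E_\lambda(u)$. Let $v_R$ be the mean of $v$ over $R^*$. The Sobolev--Poincar\'e inequality on cubes gives
\begin{equation}\label{e.poincare}
\biggl(\frac1{\lvert R^*\rvert}\int_{R^*}\lvert v-v_R\rvert^q\biggr)^{1/q}\le C\frac{J_R}{\omega_R}.
\end{equation}

Join $x_{Q'}$ to a very distant point of $D$ by a uniform curve, keep $x''$ fixed, and follow the first half of the curve. This yields a chain of distinct adjacent cubes $Q=R_0,\dots,R_k$ with $Q\subset C_1R_i$ and $R_k^*\cap\supp u=\emptyset$. Applying \eqref{e.poincare} to consecutive cubes, we find $\lvert v_Q\rvert\le C\sum_iJ_{R_i}/\omega_{R_i}$. Since $n/q-b=n/2-s$, one more use of \eqref{e.poincare} proves \eqref{e.potential}.
\end{proof}

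\begin{cor}\label{c.diagonal}
If $B$ is a boundary ball, $K\ge2$ and $U=D\cap KB$, then $G_U(x_B,x_B)\le C(K)$.
\end{cor}

\begin{proof}
Let $u\in C_0^\infty(U)$. We use Theorem~\ref{t.potential} with $n=d$ and $q=2$, for the cubes $Q$ meeting $W_{x_B}$. The cubes $R$ that contribute to \eqref{e.potential} lie in $CB$ and have $\ell(R)\simeq r(B)$. Their number is bounded, and $\omega_Q\simeq\omega_R$ by \eqref{e.harnack}. Thus $\int\phi_{x_B}u\le C\E_\lambda(u)^{1/2}$. By density we may take $u=g^U_{x_B}$, which gives the claim.
\end{proof}

\section{Boundary Harnack inequalities up to the optimal constant}\label{s.bhp}

We now compare an arbitrary non-negative solution with a kernel that depends only on the local shape of $D$. In particular, any two positive solutions are comparable near the boundary, uniformly in $\lambda$.

\begin{thm}\label{t.bhp}
Let $D$ be of type {\rm(Q)} or {\rm(C)} with $\HD>0$. There are constants $K$ and $C$, independent of $\lambda\in[\HD/2,\HD)$, with the following property. If $B$ is a boundary ball, $U=D\cap KB$, and $0\le w\in X(D)$ satisfies $Lw=0$ in $U$, then
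\begin{equation}\label{e.bhp}
C^{-1}w[B]\,G_U(x_B,x)\le w^*(x)\le Cw[B]\,G_U(x_B,x)\qquad\text{for all }x\in D\cap B.
\end{equation}
\end{thm}

The main step is Proposition~\ref{p.descent}, by which $w^*$ decays along some path to the boundary. For $s<1$ it requires a lower bound for the torsion function. In both statements $D$ is of type (Q), and after a dilation $B=B(\xi,1)$. Let $\Sigma=[0,1]^2$, and normalize the conformal map $f$ by $f(0)=\xi$ and $\max_\Sigma\lvert f-\xi\rvert=1/5$. By quasisymmetry, $\delta\simeq1$ on the image $H$ of the top side of $\Sigma$. We write $\Sigma_0=[\frac14,\frac34]\times(0,\frac14]$.

\begin{lem}\label{l.torsion}
Let $s<1$, and let $\tau\in X(D\cap B)$ solve $(-\Delta)^s\tau=1$ in $D\cap B$. Then $\tau(f(a+it))\ge ct^s$ for $a+it\in\Sigma_0$.
\end{lem}

\begin{proof}
We double the variables and use a reflection, as in the method of Ishii and Lions \cite{IL}. Define $h$ on $f(\Sigma)$ by $h(f(a+it))=\sin(\pi a)\sinh(4t)$. Then $\Delta h>0$ in the interior of $f(\Sigma)$, and $h=0$ on its boundary outside $H$. It suffices to prove $h^s\le C\tau$.

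The function $\tau$ is bounded and is smooth in $D\cap B$. Its Caffarelli--Silvestre extension \cite{CS} is
\[
\mathcal T(x,z)=c_s\int_{\R^2}\frac{z^{2s}\tau(y)}{(\lvert x-y\rvert^2+z^2)^{1+s}}\,dy,\qquad z>0.
\]
It is annihilated by $\mathcal L=\Delta_{x,z}+\frac{1-2s}z\partial_z$. For $y\in D\cap B$, the quotient $z^{-2s}(\mathcal T(y,z)-\tau(y))$ tends to a negative multiple of $(-\Delta)^s\tau(y)=1$ as $z\to0$.

Let $P=\{(x,z):z>0,\ \lvert x-\xi\rvert^2+z^2\le1\}$. For $(x,z)\in P$ and $y\in f(\Sigma)$ put
\[
\Psi(x,z,y)=\biggl(\frac{z^2h(y)}{\lvert x-y\rvert^2+z^2}\biggr)^s-M\mathcal T(x,z).
\]
By comparison with balls, $\tau\ge c$ in a neighborhood of $H$ of fixed width. Therefore $\mathcal T\ge cz^{2s}$ in $P$, and $\mathcal T\ge c$ near $H\times\{0\}$. We can thus fix $M$ so that $\Psi\le0$ whenever $y\in H$ or $\lvert x-\xi\rvert^2+z^2=1$. We claim that $\Psi\le0$ everywhere. The lemma then follows on taking $x=y$ and letting $z\to0$.

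Suppose that $\sup\Psi>0$, and take a convergent maximizing sequence. If $z\to0$ along it, then $x$ and $y$ have a common limit $y_0$ with $h(y_0)>0$. In that case
\[
\sup\Psi\le h(y_0)^s-M\tau(y_0)<\Psi(y_0,z,y_0)
\]
for small $z$, which is impossible. So the supremum is attained at interior points $X_0=(x_0,z_0)$ of $P$ and $y_0$ of $f(\Sigma)$.

Write $X_0-(y_0,0)=\rho\nu$ with $\rho>0$ and $\lvert\nu\rvert=1$, and let $\gamma=\nu_3=z_0/\rho$. Let $\Pi$ be the projection of $\R^3$ onto $\R^2$. For $X=(x,z)$ near $X_0$, set
\[
Y(X)=y_0+\Pi(I-2\nu\nu^T)(X-X_0),\qquad
F(X)=\log h(Y)+2\log z-\log\lvert X-(Y,0)\rvert^2 .
\]
Then $e^{sF}-M\mathcal T$ has a local maximum at $X_0$, and so $\mathcal Le^{sF}(X_0)\le0$.

We now compute at $X_0$. Stationarity in $y$ gives $\nabla\log h(y_0)=-2\Pi\nu/\rho$ and $\nabla F=2e_3/z_0-2\nu/\rho$. Hence
\[
\partial_zF=\frac{2(1-\gamma^2)}{z_0},\qquad\lvert\nabla F\rvert^2=\frac{2\partial_zF}{z_0}.
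\]
The differential of $Y$ has orthonormal rows. The differential of $X\mapsto X-(Y,0)$ is the matrix $N=2\nu\nu^T+e_3(e_3-2\gamma\nu)^T$, for which $\lvert N\rvert^2=5-4\gamma^2$ (Hilbert--Schmidt norm) and $\lvert N^T\nu\rvert^2=4-3\gamma^2$. Consequently
\[
\Delta F=\frac{\Delta h}h-\frac{4(1-\gamma^2)}{\rho^2}-\frac2{z_0^2}+\frac{4\lvert N^T\nu\rvert^2-2\lvert N\rvert^2}{\rho^2}=\frac{\Delta h}h-\frac{\partial_zF}{z_0}.
\]
It follows that
\[
\mathcal Le^{sF}=se^{sF}\Bigl(\Delta F+s\lvert\nabla F\rvert^2+\frac{1-2s}{z_0}\partial_zF\Bigr)=se^{sF}\frac{\Delta h(y_0)}{h(y_0)}>0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{p.descent}
Let $D$ be of type {\rm(Q)}. There is $\kappa>0$ with the following property. If $B$ is a boundary ball and $w$ is admissible in $D\cap K_0B$, then some boundary ball $B'\subset B$ satisfies
\[
\kappa r(B)\le r(B')\le\tfrac12r(B)\qquad\text{and}\qquad w[B']\le\tfrac12w[B].
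\]
\end{prop}

\begin{proof}
We keep the above normalization. By \eqref{e.harnack} we may assume that $w[B]=1$. We first show that
\begin{equation}\label{e.l1}
\int_{f(\Sigma_0)}\delta^{-2s}w\,(\operatorname{Im}f^{-1})^s\,dx\le C.
\end{equation}
If $s=1$, then $w\circ f$ is a non-negative superharmonic function inside $\Sigma$, and its value at the center is at most $C$. The Green function of $\Sigma$ with pole at the center is at least $ct$ on $\Sigma_0$, so \eqref{e.l1} follows from the Riesz decomposition. If $s<1$, let $w_0\in X(D\cap B)$ solve $(-\Delta)^sw_0=\frac12\HD\delta^{-2s}w$ in $D\cap B$. Then $w_0\le w$ by comparison, and by \eqref{e.tail}
\[
\tfrac12\HD\int\delta^{-2s}w\tau=\E(w_0,\tau)=\int w_0\le\int_Bw\le C.
\]
Now \eqref{e.l1} follows from Lemma~\ref{l.torsion}.

Next we estimate $f'$ from below on average. We have $\lvert f'\rvert\simeq1$ on the top side of $\Sigma$. By \eqref{e.koebe}, the oscillation of $\log f'$ on $[0,1]\times[t,1]$ is at most $C(1+\log(1/t))$. In particular $\delta(f(a+it))\ge ct^C$ on $\Sigma$. Moreover, the derivative
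\[
\frac d{dt}\int_{1/4}^{3/4}\log f'(a+it)\,da=i\bigl(\log f'(\tfrac34+it)-\log f'(\tfrac14+it)\bigr)
\]
has an integrable majorant on $(0,1)$. So the integral of $\log\lvert f'(a+it)\rvert$ over $[\frac14,\frac34]$ is bounded, and Jensen's inequality gives
\begin{equation}\label{e.jensen}
\int_{1/4}^{3/4}\lvert f'(a+it)\rvert^{1-s}\,da\ge c\qquad\text{for }0<t\le1.
\end{equation}

Suppose that no ball $B'$ has the required properties for a given $\kappa$. Let $x\in f(\Sigma_0)$ with $\delta(x)\ge\kappa$, and let $B'$ be the ball of radius $2\delta(x)$ centered at a boundary point nearest to $x$. Then $B'\subset B$ and $w[B']>1/2$, so $w(x)\ge c\delta(x)^{s-1}$ by \eqref{e.harnack}. This applies to all $x=f(a+it)\in f(\Sigma_0)$ with $t\ge t_0$, where $t_0\to0$ as $\kappa\to0$. From \eqref{e.koebe}, \eqref{e.l1} and \eqref{e.jensen} we obtain
\[
C\ge\int_{t_0}^{1/4}\int_{1/4}^{3/4}t^s\,(t\lvert f'\rvert)^{-1-s}\lvert f'\rvert^2\,da\,dt\ge c\log\frac1{4t_0}.
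\]
This is false when $\kappa$ is small enough.
\end{proof}

We use the proposition to cut the domain at places where a given function is small. Both types of domains are allowed from here on.

\begin{lem}\label{l.cutoff}
There are constants $K_1,C_2$ and $\alpha>0$ with the following property. Let $B=B(\xi,1)$ be a boundary ball, and let $\bar w$ be admissible in $D\cap K_1B$. Then there are a locally Lipschitz function $\chi\colon D\to[0,1]$ and a set $Z\subset\Gamma\cap(C_2B\setminus3B)$ of at most two points such that:
\begin{itemize}
\item[(a)] $\chi=1$ in $D\cap3B$, $\chi=0$ outside $C_2B$, and $\lvert\nabla\chi\rvert\le C/\delta$;
\item[(b)] $\bar w[B(\zeta,2^{-j})]\le C2^{-\alpha j}\bar w[B]$ for all $\zeta\in Z$ and $j\ge0$;
\item[(c)] all functions $w,g$ that are admissible in $D\cap K_1B$ satisfy
\[
\lvert\E(\chi w,g)-\E(w,\chi g)\rvert\le Cw[B]\,g[B]+C\sum_{\zeta\in Z}\sum_{j\ge0}w[B(\zeta,2^{-j})]\,g[B(\zeta,2^{-j})].
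\]
\end{itemize}
\end{lem}

\begin{proof}
We first construct $\chi$ and $Z$ satisfying (a) and (b), in such a way that $\chi$ is locally constant outside the set
\[
T=\bigl\{x\in D\cap C_2B:\min\{1,\dist(x,Z)\}\le C\delta(x)\bigr\}.
\]
For type (C), take the set $F$ of Definition~\ref{d.types} with $r=20$. Let $Z=\emptyset$, and let $\chi$ be a Lipschitz function of $\dist(\cdot,F)$ that equals one on $[0,5]$ and zero on $[10,\infty)$.

For type (Q), normalize $f$ by $f(0)=\xi$ and $\sup_{3B}\lvert f^{-1}\rvert=1$. By quasisymmetry there are boundary balls $B_\pm$ of radius $c$, centered at $f(\pm9/2)$, whose closures lie in $f(B(\pm9/2,1/2))$. Repeated use of Proposition~\ref{p.descent}, starting from $B_\pm$, produces nested balls. Their radii decrease by factors in $[\kappa,1/2]$, and $\bar w[\,\cdot\,]$ is at least halved at each step. The balls shrink to points $\zeta_\pm=f(a_\pm)$ with $4<\pm a_\pm<5$. By \eqref{e.harnack}, property (b) holds for $Z=\{\zeta_-,\zeta_+\}$ with $\alpha=\log2/\log(1/\kappa)$.

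Let $\theta(z)$ be the angle under which $[a_-,a_+]$ is seen from $z\in\R^2_+$. Put $\chi=\psi\circ\theta\circ f^{-1}$, where $\psi$ is smooth, $\psi=0$ on $[0,\pi/3]$ and $\psi=1$ on $[2\pi/3,\pi]$. We have $\theta>2\pi/3$ for $\lvert z\rvert\le1$, the set $\{\theta\ge\pi/3\}$ is bounded, and $\theta\circ f^{-1}$ is a bounded harmonic function. This gives (a). If $\pi/3\le\theta(z)\le2\pi/3$, then $\min_\pm\lvert z-a_\pm\rvert\le C\operatorname{Im}z$. By quasisymmetry, $f(z)\in T$.

It remains to prove (c). Choose a maximal family of points $z_i\in T$ for which the balls $B(z_i,\delta(z_i)/20)$ are disjoint. Then the balls $\frac12W_{z_i}$ cover $T$, and boundedly many of the $z_i$ have $\delta(z_i)$ in any given dyadic range. By \eqref{e.harnack}, the sum $\sum_iw^*(z_i)g^*(z_i)$ is bounded by the right-hand side of (c).

If $s=1$, the left-hand side of (c) is $\lvert\int\nabla\chi\cdot(w\nabla g-g\nabla w)\rvert$, and the claim follows from \eqref{e.interior}. If $s<1$, it is at most a constant times
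\begin{equation}\label{e.commutator}
\iint_{D\times D}\frac{\lvert\chi(x)-\chi(y)\rvert\,\lvert w(y)g(x)-w(x)g(y)\rvert}{\lvert x-y\rvert^{d+2s}}\,dy\,dx.
\end{equation}
Only pairs with $\chi(x)\ne\chi(y)$ contribute, and every curve joining such a pair in $D$ meets $T$. We distinguish three cases.

If $\lvert x-y\rvert<\delta(x)/8$, then the segment $[x,y]$ meets $T$, so $x,y\in W_{z_i}$ for some $i$. On this ball the numerator in \eqref{e.commutator} is at most
\[
C\delta(z_i)^{-1}\lvert x-y\rvert\bigl(w(z_i)\lvert g(x)-g(y)\rvert+g(z_i)\lvert w(x)-w(y)\rvert\bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{e.interior}, the ball contributes at most $Cw^*(z_i)g^*(z_i)$.

Suppose next that $\lvert x-y\rvert\ge\delta(x)/8$ and $2^{-j-1}\le\lvert x-y\rvert<2^{-j}$, where $j\ge j_0$ and $j_0$ is a large constant. A uniform curve from $x$ to $y$ meets $T$ at a point where $\delta\le C2^{-j}$. Hence $x,y\in CE$, where $E=B(\zeta,2^{-j})$ for some $\zeta\in Z$. By \eqref{e.tail} at the point $x_E$, these pairs contribute at most
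\[
C2^{j(d+2s)}\int_{CE}w\int_{CE}g\le Cw[E]\,g[E].
\]

For the remaining pairs, $\lvert x-y\rvert\ge2^{-j_0}$ and one of the two points lies in $C_2B$. By \eqref{e.tail} at $x_B$, they contribute at most $Cw[B]\,g[B]$. All of these steps are justified once $K_1$ is large enough in terms of $K_0$ and $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bhp}]
Fix $K\ge K_1+2K_0(C_2+1)$. We write $g_y=g_y^U$, and we may assume that $B=B(\xi,1)$ and $w[B]=1$.

By Corollary~\ref{c.diagonal} and \eqref{e.interior}, we have $cg_{x_B}\le w$ on $W_{x_B}$, the set where $\phi_{x_B}\ne0$. Hence the right-hand side of \eqref{e.comparison} vanishes for $u=cg_{x_B}$. Thus $cg_{x_B}\le w$ everywhere, which is the lower bound in \eqref{e.bhp}.

For the upper bound, fix $k\in\mathbb N$. Let $M$ be the smallest constant for which the upper bound holds for all $B$ and $w$, at all points $x\in D\cap B$ with $\delta(x)\ge2^{-k}r(B)$. It is finite by \eqref{e.harnack} and the bound $G_U(x_B,x_B)\ge c$. We must show that it is bounded independently of $k$ and $\lambda$. Points with $\delta(x)\ge1/(4K)$ are handled directly by \eqref{e.harnack}, so let $x\in D\cap B$ satisfy $2^{-k}\le\delta(x)<1/(4K)$.

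Apply Lemma~\ref{l.cutoff} to $\bar w=w+g_{x_B}$. By Corollary~\ref{c.diagonal}, $\bar w[B]\le C$. So each ball $E=B(\zeta,2^{-j})$ with $\zeta\in Z$ satisfies
\begin{equation}\label{e.decay}
w[E]+G_U(x_B,x_E)\le C2^{-\alpha j}.
\end{equation}
The functions $\chi w$ and $\chi g_x$ belong to $X(U)$, and $\chi=1$ on $W_x$. Therefore $\E_\lambda(\chi w,g_x)=\int\phi_xw$ and $\E_\lambda(w,\chi g_x)=0$. The potential terms cancel in the difference, and Lemma~\ref{l.cutoff}(c) gives
\begin{equation}\label{e.representation}
w^*(x)\le CG_U(x_B,x)+C\sum_Ew[E]\,G_U(x_E,x),
\end{equation}
where the sum is over the balls $E$ above.

Let $j_1\ge1$ be an integer, to be chosen below. For $j\le j_1$, inequality \eqref{e.harnack} applied to $g_x$ yields $G_U(x_E,x)\le C(j_1)G_U(x_B,x)$.

For $j>j_1$, let $B'$ be the ball of radius $1/(2K)$ centered at a boundary point nearest to $x$, and put $U'=D\cap KB'$. Then $x\in B'$ and $U'\subset2B$. Since $\zeta\notin3B$, the ball $W_{x_E}$ does not meet $2B$, and so $Lg_{x_E}=0$ in $U'$. By the definition of $M$, applied to $g_{x_E}$ and $B'$,
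\[
G_U(x_E,x)\le CM\,G_U(x_E,x_{B'})\,G_{U'}(x_{B'},x)\le CM\,G_U(x_E,x_B)\,G_U(x_B,x).
\]
The second step uses $G_{U'}\le G_U$, and \eqref{e.harnack} for $g_{x_E}$ and $g_x$.

Inserting these estimates and \eqref{e.decay} into \eqref{e.representation}, we obtain
\[
M\le C(j_1)+C2^{-2\alpha j_1}M.
\]
We choose $j_1$ so that $C2^{-2\alpha j_1}\le1/2$. Then $M\le2C(j_1)$, as required.
\end{proof}

\section{Hardy--Sobolev--Maz'ya inequality on self-similar domains}\label{s.main}

We can now prove inequality \eqref{e.main}. The notion of self-similarity that we need is that every piece of the boundary reappears inside every other piece, at a comparable scale.

\begin{defn}\label{d.selfsimilar}
A domain $D$ whose boundary has more than one point is \emph{self-similar} if there is $c>0$ with the following property. For any two boundary balls $B$ and $B'$, there is a similarity $S$ of $\R^d$ such that
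\[
S(B)\subset B',\qquad r(S(B))\ge c\,r(B'),\qquad S(D\cap B)=D\cap S(B).
\]
\end{defn}

\begin{rem}\label{r.examples}
The half plane is self-similar and of type (Q). To define the unbounded von Koch curve, let $\mathcal K=\mathcal K_1\cup\dots\cup\mathcal K_4$ be the von Koch arc, divided into its four consecutive pieces. Let $\Phi$ be the orientation preserving similarity taking $\mathcal K_2$ onto $\mathcal K$, and put $\Gamma=\bigcup_{k\ge0}\Phi^k(\mathcal K)$. This curve inherits the three-point condition from $\mathcal K$, so both of its sides are of type (Q).

Both sides are also self-similar. For each $k\in\mathbb Z$, the curve is a chain of copies of $\mathcal K$ of diameter $3^k$. Any two consecutive copies form a copy of $\mathcal K_1\cup\mathcal K_2$ or of $\mathcal K_2\cup\mathcal K_3$, with the same orientation. Given $B=B(\xi,r)$ and a large constant $C$, choose such a pair $P\ni\xi$ with $3^k\simeq r$, whose endpoints are at distance at least $Cr$ from $\xi$. The ball $\frac12B'$ contains a subarc that is a copy of $\mathcal K$ of diameter comparable to $r(B')$. Let $S$ map $P$ onto two of the four pieces of this subarc. The three-point condition gives $\Gamma\cap B\subset P$ and $\Gamma\cap S(B)\subset S(P)$. Since $S$ preserves the orientations of the plane and of the curve, it preserves the two sides.

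A self-similar domain of type (C) is $\R^d\setminus\bigcup_{k\ge0}3^k\mathcal C$, where $\mathcal C$ is the middle-thirds Cantor set on a coordinate axis.
\end{rem}

\begin{thm}\label{t.main}
Let $D\subset\R^d$ be a self-similar domain of type {\rm(Q)} or {\rm(C)}, let $n\ge d$, and put $\Omega=D\times\R^{n-d}$. Let $s,q,b$ satisfy \eqref{e.param}, and let $\HD$ be the optimal Hardy constant of $\Omega$. For type {\rm(C)}, assume that $\HD>0$. Then there is $\sigma=\sigma(n,s,q,D)>0$ such that
\[
\int_{\R^n}\lvert(-\Delta)^{s/2}u\rvert^2\,dx-\HD\int_\Omega\lvert u\rvert^2\delta_{\partial\Omega}^{-2s}\,dx
\ge\sigma\biggl(\int_\Omega\lvert u\rvert^q\delta_{\partial\Omega}^{-bq}\,dx\biggr)^{2/q}
\]
for all $u\in C_0^\infty(\Omega)$.
\end{thm}

The next proposition is the only place where self-similarity enters.

\begin{prop}\label{p.packing}
Let $D$ be as in Theorem~\ref{t.main}, and let $B_*$ be a boundary ball. Let $\omega=g_y^D$, where $W_y\cap KB_*=\emptyset$ and $K$ is the constant of Theorem~\ref{t.bhp}. Put $m(B)=\omega[B]^2$. There are constants $C_0,C,\varepsilon>0$, independent of $\lambda$, $B_*$ and $y$, such that every boundary ball $B\subset B_*$ satisfies
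\begin{equation}\label{e.packing}
\sum_{E\in\mathcal F}m(E)\le C_0\,m(B)
\end{equation}
for each disjoint family $\mathcal F$ of boundary balls contained in $B$, and
\begin{equation}\label{e.power}
m(tB)\le Ct^\varepsilon m(B)\qquad\text{for }0<t\le1.
\end{equation}
\end{prop}

\begin{proof}
Let $B,B'\subset B_*$ be boundary balls. Take the similarity $S$ of Definition~\ref{d.selfsimilar} for the pair $2KB$, $B'$, and put $U=D\cap KB$. Then $SU=D\cap K(SB)$, and on $U$ the function $\delta\circ S$ equals $\delta$ times the ratio of $S$. By scaling, $G_{SU}(Sx,Sz)=G_U(x,z)$ for $x,z\in D\cap B$. Let $E\subset B$ be a boundary ball. Theorem~\ref{t.bhp}, applied in $SB$ and in $B$, together with \eqref{e.harnack} gives
\[
\frac{\omega[SE]}{\omega[B']}\simeq\frac{\omega^*(Sx_E)}{\omega[SB]}\simeq G_{SU}(Sx_B,Sx_E)=G_U(x_B,x_E)\simeq\frac{\omega[E]}{\omega[B]}.
\]
In particular, there is a constant $C_0$ such that
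\begin{equation}\label{e.copy}
\frac{m(SE)}{m(B')}\ge\frac1{C_0}\frac{m(E)}{m(B)}.
\end{equation}

Suppose that \eqref{e.packing} fails for this $C_0$. Then some finite disjoint family in $B$ has $\sum m(E)=\vartheta C_0m(B)$ with $\vartheta>1$. By \eqref{e.copy}, \emph{every} boundary ball $B'\subset B_*$ contains a finite disjoint family with $\sum m(E)\ge\vartheta m(B')$. Iterating, we find for each $k$ a disjoint family in $B$ with $\sum m(E)\ge\vartheta^km(B)$. On the other hand, \eqref{e.interior} shows that any disjoint family satisfies
\[
\sum_Em(E)\le C\sum_E\int_{D\cap E}\omega^2\delta^{-2s}\,dx\le C\int_D\omega^2\delta^{-2s}\,dx<\infty,
\]
because $\omega\in X(D)$. This contradiction proves \eqref{e.packing}. The last integral may blow up as $\lambda\to\HD$, but only its finiteness was used.

To prove \eqref{e.power}, we copy a ball containing two boundary points into $\frac12B$. This shows that there is $\eta\in(0,1/4)$ such that, for every boundary ball $B$, the annulus $B\setminus\eta B$ contains a boundary ball of radius $\eta r(B)$. Let $E_j$ be such a ball for $\eta^jB$. The balls $E_j$ are disjoint. For $0\le j<N$, inequalities \eqref{e.packing} and \eqref{e.harnack} give
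\[
m(\eta^NB)\le C_0m(\eta^jB)\le Cm(E_j).
\]
Summing over $j$ and using \eqref{e.packing} again, we get $Nm(\eta^NB)\le Cm(B)$. For a fixed large $N$ we thus have $m(\eta^NB)\le\frac12m(B)$. Iteration and \eqref{e.harnack} yield \eqref{e.power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $u\in C_0^\infty(\Omega)$ and $\lambda\in[\HD/2,\HD)$. For a Whitney cube $Q'$ of $D$, let $E_{Q'}$ be the ball of radius $\ell(Q')$ centered at a boundary point nearest to $Q'$. There is a constant $C_3$ such that, whenever $Q\subset C_1R$, the ball concentric with $E_{Q'}$ of radius $C_1\ell(R)$ lies in $C_3E_{R'}$.

Only finitely many cubes $R^*$ meet $\supp u$. Choose $B_*$ containing the corresponding balls $C_3E_{R'}$, and take $\omega$ as in Proposition~\ref{p.packing}. By \eqref{e.harnack},
\[
\omega_Q^2\simeq\ell(Q)^{n-d}m(E_{Q'}),\qquad m(C_3E_{R'})\simeq m(E_{R'}).
\]
Let $R$ be one of these cubes. Denote by $\mathcal W_j(R)$ the family of $Q\in\mathcal W$ with $Q\subset C_1R$ and $\ell(Q)=2^{-j}\ell(R)$. It is empty for $j<-\log_2C_1$.

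The balls $E_{Q'}$ with $Q\in\mathcal W_j(R)$ can be split into boundedly many disjoint families. Each $Q'$ arises from at most $C2^{j(n-d)}$ cubes $Q$. Hence \eqref{e.packing} and \eqref{e.power} give
\[
\sum_{Q\in\mathcal W_j(R)}\Bigl(\frac{\omega_Q}{\omega_R}\Bigr)^2\le C,\qquad
\max_{Q\in\mathcal W_j(R)}\Bigl(\frac{\omega_Q}{\omega_R}\Bigr)^2\le C2^{-\varepsilon j},
\]
and consequently
\[
\sum_{Q\in\mathcal W_j(R)}\Bigl(\frac{\omega_Q}{\omega_R}\Bigr)^q\le C2^{-\varepsilon j(q-2)/2}.
\]

For given $Q$ and $j$, only boundedly many $R$ satisfy $Q\in\mathcal W_j(R)$. Theorem~\ref{t.potential} and Minkowski's inequality therefore imply
\begin{align*}
\biggl(\int_\Omega\lvert u\rvert^q\delta_{\partial\Omega}^{-bq}\,dx\biggr)^{1/q}
&\le C\sum_{j\ge-\log_2C_1}\biggl(\sum_RJ_R^q\sum_{Q\in\mathcal W_j(R)}\Bigl(\frac{\omega_Q}{\omega_R}\Bigr)^q\biggr)^{1/q}\\
&\le C\biggl(\sum_RJ_R^2\biggr)^{1/2}\le C\E_\lambda(u)^{1/2}.
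\end{align*}
The sum over $j$ converges because $q>2$. The constant does not depend on $\lambda$ or $u$, and the theorem follows on letting $\lambda\to\HD$.
\end{proof}

\begin{rem}
By Fatou's lemma, \eqref{e.main} extends to the completion of $C_0^\infty(\Omega)$ in the energy norm, so the Hardy constant of $\Omega$ is not attained. The range of $q$ is sharp: the value $q=2$ is excluded by the optimality of $\HD$, and the upper bound is that of the Sobolev inequality.
\end{rem}

\begin{rem}
Let $\Omega_0\subset\R^2$ be the interior of the closed von Koch snowflake. Let $\HD$ be the Hardy constant of the corresponding side $D$ of the unbounded curve. Then \eqref{e.main} holds in $\Omega_0$ after a term $C\int u^2$ is added to the left-hand side.

Indeed, near each boundary point $\Omega_0$ is similar to a part of $D$. Take a fine smooth partition of unity $\sum\chi_i^2=1$ on $\overline{\Omega_0}$, so that $\sum\E(\chi_iu)\le\E(u)+C\int u^2$. Then apply Theorem~\ref{t.main} to the boundary pieces and the Sobolev inequality to the others. No constant larger than $\HD$ is possible, whatever the value of $C$, since every test function in $D$ can be copied into arbitrarily small boundary balls of $\Omega_0$. This is a fractal counterpart of the results of \cite{BM,FMazT} for smooth bounded domains.
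\end{rem}

\begin{rem}
Our argument has two limitations. The proof of Theorem~\ref{t.bhp} uses the linearity of the operator, so it does not give the $L^p$ versions with $p\ne2$, which are known in half spaces \cite{DLV}. Also, Lemma~\ref{l.cutoff} cuts the boundary at no more than two points. We do not know whether Theorem~\ref{t.main} holds for self-similar surfaces in $\R^3$ that are not products.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors. Quasiconformal reflections. {\em Acta Math.}, 109:291--301, 1963.

\bibitem{Ancona86} A.~Ancona. On strong barriers and an inequality of Hardy for domains in $\R^n$. {\em J. London Math. Soc. (2)}, 34:274--290, 1986.

\bibitem{Ancona87} A.~Ancona. Negatively curved manifolds, elliptic operators, and the Martin boundary. {\em Ann. of Math. (2)}, 125:495--536, 1987.

\bibitem{BKS} A.~Banerjee, M.~Kijaczko, and V.~Sahu. Hardy--Sobolev--Maz'ya inequalities for $1<p<2$. arXiv:2610.22540, 2026.

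\bibitem{Barbatis} G.~Barbatis. The Hardy constant: a review. arXiv:2311.08017, 2023.

\bibitem{BD} K.~Bogdan and B.~Dyda. The best constant in a fractional Hardy inequality. {\em Math. Nachr.}, 284:629--638, 2011.

\bibitem{BM} H.~Brezis and M.~Marcus. Hardy's inequalities revisited. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 25:217--237, 1997.

\bibitem{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. {\em Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem{Davies} E.~B. Davies. The Hardy constant. {\em Quart. J. Math. Oxford Ser. (2)}, 46:417--431, 1995.

\bibitem{DF} B.~Dyda and R.~L. Frank. Fractional Hardy--Sobolev--Maz'ya inequality for domains. {\em Studia Math.}, 208:151--166, 2012.

\bibitem{DLV} B.~Dyda, J.~Lehrb\"ack, and A.~V. V\"ah\"akangas. Fractional Hardy--Sobolev type inequalities for half spaces and John domains. {\em Proc. Amer. Math. Soc.}, 146:3393--3402, 2018.

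\bibitem{FMazT} S.~Filippas, V.~Maz'ya, and A.~Tertikas. Critical Hardy--Sobolev inequalities. {\em J. Math. Pures Appl. (9)}, 87:37--56, 2007.

\bibitem{FMosT} S.~Filippas, L.~Moschini, and A.~Tertikas. Sharp trace Hardy--Sobolev--Maz'ya inequalities and the fractional Laplacian. {\em Arch. Ration. Mech. Anal.}, 208:109--161, 2013.

\bibitem{FL} R.~L. Frank and M.~Loss. Hardy--Sobolev--Maz'ya inequalities for arbitrary domains. {\em J. Math. Pures Appl. (9)}, 97:39--54, 2012.

\bibitem{FS} R.~L. Frank and R.~Seiringer. Non-linear ground state representations and sharp Hardy inequalities. {\em J. Funct. Anal.}, 255:3407--3430, 2008.

\bibitem{GH} F.~W. Gehring and K.~Hag. {\em The ubiquitous quasidisk}. Amer. Math. Soc., 2012.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic partial differential equations of second order}. Springer, 2001.

\bibitem{Gouezel} S.~Gou\"ezel. Local limit theorem for symmetric random walks in Gromov-hyperbolic groups. {\em J. Amer. Math. Soc.}, 27:893--928, 2014.

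\bibitem{GL} S.~Gou\"ezel and S.~P. Lalley. Random walks on co-compact Fuchsian groups. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 46:129--173, 2013.

\bibitem{IL} H.~Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{JLX} T.~Jin, Y.~Y. Li, and J.~Xiong. On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions. {\em J. Eur. Math. Soc.}, 16:1111--1171, 2014.

\bibitem{Mazya} V.~G. Maz'ya. {\em Sobolev spaces}. Springer, 1985.

\bibitem{MN} R.~Musina and A.~I. Nazarov. Fractional Hardy--Sobolev inequalities on half spaces. arXiv:1707.02710, 2017.

\bibitem{Pommerenke} Ch.~Pommerenke. {\em Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem{Robinson} D.~W. Robinson. The weighted Hardy constant. arXiv:2103.07848, 2021.

\bibitem{Sloane} C.~A. Sloane. A fractional Hardy--Sobolev--Maz'ya inequality on the upper halfspace. {\em Proc. Amer. Math. Soc.}, 139:4003--4016, 2011.

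\bibitem{TX} J.~Tan and J.~Xiong. A Harnack inequality for fractional Laplace equations with lower order terms. {\em Discrete Contin. Dyn. Syst.}, 31:975--983, 2011.

\end{thebibliography}

\end{document}
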